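\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Z{{\mathbb Z}}
\def\F{{\cal F}}
\def\K{{\cal K}}
\def\X{{\cal X}}
\def\ta{\tilde a}
\def\tj{\tilde\jmath}

\begin{document}
\title{RC4 follows the cyclic-to-random shuffle\\ for order $n\log n$ steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stream cipher RC4 keeps a deck of $n$ cards. At step $t$ it exchanges the card at position $t$ with the card at a position $j_t$ computed deterministically from the deck. Mironov proposed to model it by the cyclic-to-random shuffle, in which the $j_t$ are independent and uniform. Mossel, Peres and Sinclair proved that this shuffle needs order $n\log n$ steps to mix, and asked whether it captures the behavior of RC4. We prove that it captures the motion of the cards on this time scale. With its actual key schedule and a uniformly random key of $n$ words, RC4 moves a typical set of $n^c$ cards for $cn\log n$ steps in a way that is within total variation distance $n^{-1/3}$ of the shuffle. In particular, the test function of Mossel, Peres and Sinclair distinguishes the state of RC4 itself from a uniform permutation for $\Omega(n\log n)$ steps. No independence assumption is made. The proof rests on the fact that the cipher uses up its key slowly: some cards escape being read for order $\log n$ passes through the deck, and their values keep refreshing $j_t$.
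\end{abstract}

\section{Introduction}

Many algorithms are analyzed as if they made independent random choices, although the choices are really computed from the current state. Such an idealization may be accurate, but this can seldom be proved. The stream cipher RC4 is a standard example, and its idealization is a well known card shuffle.

In the {\it cyclic-to-random shuffle}, a pointer moves around a circle of $n$ cards, and each card it meets is exchanged with a uniformly chosen one. Aldous and Diaconis~\cite{AD} asked for the mixing time. RC4 performs the same exchanges, except that the second position is a running sum of the values of the cards met so far. Mironov~\cite{Mi} took the shuffle as a model of the cipher, proved that it mixes in $O(n\log n)$ steps, and used it to estimate how much initial output should be discarded. Mossel, Peres and Sinclair~\cite{MPS} proved a matching lower bound with an explicit complex-valued test function. They then asked whether the model is faithful to RC4, and expected that in this case their test function would be relevant to the cipher \cite[Section~4, Problem~2]{MPS}.

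Later work on the shuffle includes sharper upper bounds~\cite{SZ,Ga}, the mixing of a subset of the cards~\cite{Py}, and stopping rules for the idealized key schedule~\cite{LZK}. There is also a large literature on biases of the cipher, for example \cite{FM,MS}. The analyses of RC4 that we know either treat a short stretch of steps or assume that the indices behave randomly. There are good reasons for the gap. Once the key is loaded, RC4 is deterministic and invertible. It has periodic orbits that look nothing like the shuffle~\cite{Fi}. Moreover, $n\log n$ steps of the shuffle consume $\log n$ times more random bits than the longest key contains.

In this paper we derive the model from the cipher, for keys of full length and for $cn\log n$ steps. As a consequence, the lower bound of~\cite{MPS} and its test function apply to RC4 itself.

The value of a card affects the index only when the pointer reads that card. A card that is chosen as the second card of an exchange is moved just behind the pointer, and so avoids being read for another pass. We find in the key schedule a large family of cards whose values are exchangeable, and keep each of them face down until its value is forced. After $t$ steps, order $ne^{-2t/n}$ of them remain. Reading a few of them makes the index uniform again. Between such readings the index moves deterministically, and two things could go wrong. Arithmetic coincidences among neighboring values can make the index return to the same place, and coincidences can produce further coincidences. We show that their number grows by at most a constant factor per pass. The face-down cards could also leave a long gap, and we show that they do not.

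Three features of the argument may be useful for other deterministic dynamics.
\begin{itemize}
\item Randomness in the initial condition can be spent gradually, if one keeps track of which data the dynamics has inspected.
\item A structure that can reproduce itself need not be excluded. It is enough that it reproduces at a bounded rate.
\item Weighting each unspent variable by its inverse survival probability turns a nonlinear depletion process into a family of approximate martingales.
\end{itemize}
Assigning values only when they are needed is the principle of deferred decisions. It was used for RC4 in the state recovery algorithm of Knudsen et al.~\cite{Kn}. Our bookkeeping is also reminiscent of the card marking of Broder used in \cite{Mi,MPS}.

\subsection{Statement of main results}

Let $n$ be a power of two. Positions and values lie in $\Z_n$, and $S[y]$ is the value of the card at position $y$. The key $(k_0,\dots,k_{n-1})$ is uniform in $\Z_n^n$. The {\bf key schedule} starts from the identity permutation and $j=0$. For $i=0,\dots,n-1$ it replaces $j$ by $j+S[i]+k_i$ and exchanges $S[i]$ with $S[j]$. Call the result $S_0$. Then {\bf RC4} sets $j_0=0$ and, for $t\ge1$,
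\[
a_t=S_{t-1}[t],\qquad j_t=j_{t-1}+a_t ,
\]
and obtains $S_t$ by exchanging the cards at positions $t$ and $j_t$. Its output is $S_t[S_t[t]+S_t[j_t]]$. The {\bf model} is the same process with $j_1,j_2,\dots$ replaced by independent uniform variables.

\begin{Theorem}\label{th:main}
There is a constant $c>0$ such that the following holds for all large $n$ and all $k\le n^c$. For a set $\K$ of $k$ cards, consider their joint trajectory through the key schedule and the next $cn\log n$ steps. Let $d(\K)$ be the total variation distance between its laws under RC4 and under the model. Then the average of $d(\K)$ over all $\K$ is at most $n^{-1/3}$.
\end{Theorem}

We recall the following from \cite[Section~2]{MPS}. In the cyclic-to-random shuffle, the next position of the pointer minus the position of a given card is a Markov chain on $\Z_n$. This chain has an eigenvalue $\lambda=1-(1+\zeta)/n+O(n^{-2})$, where $\zeta=2.088\ldots+7.461\ldots i$ solves $e^\zeta=1+\zeta$. The eigenfunction $f$ can be normalized so that $\sum f=0$, $\frac1n\sum|f|^2=1$ and $\|f\|_\infty=O(1)$. The test function
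\[
F_t(S)=\frac1n\sum_{v}\overline{f(-v)}\,f\bigl(t+1-S^{-1}[v]\bigr)
\]
satisfies $\E|F_t(S)|^2=1/(n-1)$ when $S$ is uniform.

\begin{Theorem}\label{th:test}
Let $t\le cn\log n$, and let $\phi:\Z_n^2\to{\mathbb C}$ be bounded by a constant. Under RC4, with probability $1-O(n^{-1/9})$, the statistic $\frac1n\sum_v\phi(v,S_t^{-1}[v])$ is within $n^{-1/9}$ of its mean in the model. In particular
\[
F_t(S_t)=\lambda^{n+t+1}+O(n^{-1/9})
\]
with this probability. The test ``$|F_t|>n^{-1/4}$'' accepts the state of RC4 with probability $1-o(1)$, and a uniform permutation with probability $o(1)$.
\end{Theorem}

\noindent{\bf Remark.} Theorem~\ref{th:main} is false for $k=n$, because the trajectory of the whole deck determines all the indices. The constant $c$ that we obtain is very small, so the results are asymptotic and give no numerical information for $n=256$. They concern the internal state and keys of $n$ words. We do not treat short keys or the output.

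\section{The unused part of the key}

\subsection{Conventions}

Fix a small constant $\gamma>0$ and an even integer $p\ge20/\gamma$. Put
\[
W=n^\gamma,\quad h=W^{1/20},\quad \theta=W^{-1/(100p)},\quad \Delta=n^{1/10},\quad
w(t)=40^{\lfloor 2t/n\rfloor}W^{1/2},\quad t_*=cn\log n .
\]
We ignore rounding. The constant $c<1/40$ is chosen last, so that $n^c\le h/1000$, $w(t_*)\le W$ and $e^{Kt_*/n}\le1/\theta$. Here $K\ge3$ is an absolute constant from Proposition~\ref{p:R}.

We write $x\lesssim y$ if $x\le W^{O(1)}y$ for large $n$, with an exponent that does not depend on $\gamma$ or $c$. The letter $Q$ denotes a quantity $\lesssim1$, and $C$ an absolute constant. Both may change from line to line. We take $\gamma$ so small that every $Q$ is at most $n^{1/100}$. Distances are measured on the cycle $\Z_n$. An {\it arc\/} is a set of $2W+1$ consecutive residues.

A probability is {\it negligible\/} if it is $n^{-\omega(1)}$, and ``w.o.p.'' (with overwhelming probability) means outside a negligible event. A bound on the past that holds w.o.p.\ will be used inside conditional probabilities as if it held surely. This is justified by stopping when it first fails.

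We use Azuma's inequality and the following standard estimate.

\begin{Lemma}\label{l:conc}
Let $({\cal G}_i)$ be a filtration, let $X_i\in[0,b]$ be ${\cal G}_{i+\ell}$-measurable, and let $m_i=\E[X_i\mid{\cal G}_i]$. With probability at least $1-2\ell e^{-z}$, all partial sums satisfy
\[
\sum X_i\le2\sum m_i+\ell bz,\qquad \sum m_i\le2\sum X_i+2\ell bz .
\]
\end{Lemma}
\begin{proof}
Along each residue class of $i$ modulo $\ell$, the exponentials of $\sum(X_i-(e-1)m_i)/b$ and of $\sum((1-e^{-1})m_i-X_i)/b$ are supermartingales. Apply the maximal inequality.
\end{proof}

\subsection{Face-down cards}

A step {\it reads\/} the card at the pointer and {\it hits\/} the position given by the index, together with the card there. The card read is {\it thrown\/} to that position, and the card hit is placed at the pointer.

The indices $\beta_0,\dots,\beta_{n-1}$ of the key schedule are independent and uniform. Let $S'$ be the deck after its first $n/2$ steps. Let $A_1$ be the set of $a\in[n/2,n)$ such that $\beta_a<n/2$ and no other step in the second half of the schedule hits $a$ or $\beta_a$. Let $A_2=\{\beta_a:a\in A_1\}$. In the second half, the positions $a$ and $\beta_a$ are changed only by step $a$. Hence
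\[
S_0[a]=S'[\beta_a],\qquad S_0[\beta_a]=S'[a]\qquad(a\in A_1).
\]
Given $A_1$, $A_2$ and the indices $\beta_i$ with $i\notin A_1$, the matching $a\mapsto\beta_a$ is uniform, and the rest of $S_0$ is determined. We call the cards at $a$ and $\beta_a$ {\it partners}, of {\it types\/} 1 and 2. The card that starts at $y\in A_1\cup A_2$ has {\it label\/} $S'[y]$. Thus the label of a card is the value of its partner. The {\it class\/} of a card is its type together with the parity of its label.

Fix a set $\K$ of at most $n^c$ cards, and call the cards $0,\dots,W$ {\it small}. At time 0 the cards on $A_1\cup A_2$ are face down, except for the pairs that contain a small card or a card of $\K$. All other cards are face up. Step $t$ now has two phases. First, if the card at position $t$ is face down, we turn it up together with its partner. Then we perform the exchange.

Let $\F_t$ be generated by $A_1$, $A_2$, the $\beta_i$ with $i\notin A_1$, and the pairs turned up by time $t$. It determines $j_1,\dots,j_t$, the values of the face-up cards, and the positions and labels of the face-down cards. If $N_t$ pairs are still face down, then given $\F_t$ {\it the matching between them is uniform}.

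\begin{Lemma}\label{l:start}
With probability at least $1-Q\Delta/n$, the following hold at time $0$. The small cards are pairwise more than $\Delta$ apart. Each class has at least $n/100$ face-down cards, and $N_0\ge n/12$. Every interval of length $m\in[h,W]$ holds at least $m/10$ face-down cards.
\end{Lemma}
\begin{proof}
With probability $1-Q/n$, each small card is read in its turn and thrown to a uniform position. From then on it can come within $\Delta$ of another small card in two ways. A throw may fall in a set of $Q\Delta$ positions, or a small card may be hit while the pointer is within $\Delta$ of another. Each card moves $O(1)$ times in expectation, so both events have probability $\lesssim\Delta/n$. Thus the small cards are $\Delta$-separated in both $S'$ and $S_0$.

We have $\E|A_1|\sim n/(4e)$, and $|A_1|$ is concentrated by bounded differences. By symmetry, given $|A_1|$, the sets $A_1$ and $A_2$ are independent uniform subsets of the two halves, independent of $S'$. A card $v\ge n/2$ lies in the first half of $S'$ exactly when position $v$ was hit in the first $n/2$ steps. So w.o.p.\ each half of $S'$ holds at least $0.09n$ values of each parity. Hypergeometric tail bounds now give the remaining claims, with room to spare, before any pair is turned up. A pair turned up at time 0 occupies the positions that a small card or a card of $\K$ has in $S'$ and in $S_0$. So we remove $Q$ cards in all, and at most $2n^c+2$ from any interval of length $W$.
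\end{proof}

\subsection{Forecasts}

The {\it window\/} at time $t$ is the interval of positions $(t,t+10W]$. Step $t$ is a {\it landing\/} if $j_t$ is within $10W$ of $t$. For an arc $I$, let $R_I(t)$ be the number of pairs $r<r'\le t$ with $r'-r\le W$ and $j_{r'}-j_r\in I$. Put $R(t)=\max_IR_I(t)$, and $R(t)=0$ for $t<0$. Let ${\cal T}$ be the set of small cards that do not move before the first face-down card is read. This set is $\F_0$-measurable.

We run the process as long as the following conditions hold.
\begin{itemize}
\item[(C1)] Each class has at least $\theta n$ face-down cards.
\item[(C2)] Every interval of $w(t)$ positions in the window holds at least $h$ face-down cards.
\item[(C3)] $R(t)\le n^{1/10}$.
\item[(C4)] There is no landing in the first $10W$ steps, and no two landings are at most $2W$ steps apart.
\item[(C5)] The cards of ${\cal T}$ are pairwise more than $W$ apart.
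\end{itemize}
A failure of the conclusions of Lemma~\ref{l:start} counts as a failure at time 0. Let $\tau$ be the minimum of $t_*$ and the first time of failure. {\it All counts in Sections 2--4 are taken up to time $\tau$.} Note that before $\tau$ the first face-down card is read by step $h$, so ${\cal T}$ omits at most $2h$ small cards. Our main task is the following.

\begin{Proposition}\label{p:main}
The probability of a failure by time $t_*$ is at most $n^{-2/5}$.
\end{Proposition}

The {\it forecast\/} made at a time $s<\tau$ consists of
\[
\ta_r=S_s[r],\qquad \tj_r=j_s+\ta_{s+1}+\dots+\ta_r\qquad(s<r\le s+10W).
\]
It uses the true values, so it is not $\F_s$-measurable. It agrees with $a_r$ and $j_r$ up to and including the first landing after $s$. We call $\tj_{s+W}$ its {\it shift}, and the $\ta_r$ with $r>s+W$ its {\it late values}.

\begin{Lemma}\label{l:fresh}
Let $s<\tau$, condition on $\F_s$, let $Y$ be a subset of the window, and put $\Sigma=\sum_{y\in Y}\ta_y$.
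\begin{itemize}
\item[(a)] If $Y$ holds a face-down card, then $\Sigma$ takes each value with probability $\lesssim1/n$.
\item[(b)] If $Y$ holds at least $h-1$ face-down cards, then up to a negligible error in total variation, $\Sigma$ is uniform and independent of the values in the rest of the window.
\end{itemize}
In particular, up to such an error, the shift is uniform and independent of the late values.
\end{Lemma}
\begin{proof}
(a) Choose a face-down card in $Y$. Its partner lies in $Y$ with probability $\lesssim1/n$. Otherwise, given the other values in $Y$, its value is uniform on at least $N_s-10W$ residues.

(b) Choose $h/3$ face-down cards of one type in $Y$, and expose the partners of all other face-down cards in the window. W.o.p.\ at least $h/6$ of the chosen cards remain unexposed. Their values are drawn without replacement from a pool with at least $\theta n/2$ values of each parity. Generate them by drawing distinct values $v_1,v_1',v_2,v_2',\dots$ and keeping one from each pair according to a fair coin. The Fourier coefficient of $\Sigma$ at $\xi\ne0$ is then at most
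\[
\E\prod_i\bigl|\cos\bigl(\pi\xi(v_i-v_i')/n\bigr)\bigr|
\]
in modulus. Let $q$ be the order of $\xi$ in $\Z_n$, a power of two. If $q\le20/\theta$, every $v_i'$ of parity opposite to $v_i$ makes $\xi(v_i-v_i')/n$ at least $\theta/20$ away from the integers. If $q>20/\theta$, all but $3\theta n/20$ residues do so. In both cases each factor has conditional mean at most $1-\theta^3/C$. The coefficient is therefore at most $e^{-\theta^3h/C}$, which is negligible.
\end{proof}

Step $s$ {\it touches\/} up to three positions. It {\it passes\/} $s$, it hits $j_s$, and if it turns up a pair, it {\it exposes\/} the position of the partner before the exchange. Given $\F_{s-1}$, the exposed position is uniform on $N_{s-1}$ positions. A {\it stray pair with difference $d$\/} consists of two touches, at most $5W$ steps apart, at positions differing by $d$. We exclude from this definition two passes, and two hits that are at most $W$ steps apart.

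\begin{Lemma}\label{l:basic}
The following hold w.o.p.
\begin{itemize}
\item[(a)] The number of landings is $\lesssim1$.
\item[(b)] Let $G_s$ be determined by $\F_s$ and the forecast made at time $s$, with $|G_s|\lesssim1$, and let $m_s=\E[G_s\mid\F_s]$. On every interval of times before $\tau$ we have $|\sum(G_s-m_s)|\lesssim n^{1/2}$. If $G_s\ge0$, then also $\sum G_s\le2\sum m_s+Q$ and $\sum m_s\le2\sum G_s+Q$. This holds simultaneously for any $n^{O(W)}$ sequences $(G_s)$.
\item[(c)] Each card is read $\lesssim1$ times, and each small card moves $\lesssim1$ times.
\item[(d)] For each $d$, the number of stray pairs with difference $d$ is $\lesssim1$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) By (C4), a landing $r<\tau$ is the first one after time $r-2W$, and so agrees with the forecast made then. This has conditional probability $\lesssim1/n$ by Lemma~\ref{l:fresh}. Apply Lemma~\ref{l:conc}.

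(b) Multiply $G_s$ by the indicator that $(s,s+10W]$ contains no landing. The product is $\F_{s+10W}$-measurable, so Lemma~\ref{l:conc} with $z=W^2$ and Azuma's inequality apply to it. By (a), we have changed only $Q$ terms. The second inequality of Lemma~\ref{l:conc}, applied to the landing indicators, shows that the conditional means have changed by $Q$ in total.

From now on we discard without comment the $Q$ steps that are within $10W$ of the start, of a landing or of $\tau$. For all other steps the forecasts are correct.

(c) Let $M$ be the number of steps $s$ at which a given card is read. It is face up at time $s-2W$ for all but one of them. By (b) and Lemma~\ref{l:fresh}, at most $M/3+Q$ of its throws have $j_s-s\in[0,n/8]$. After any other throw it is not read for $n/8$ steps. Hence $M\le M/3+Q$. Next consider the hits on a small card. Those that come more than $2W$ steps after its previous move have conditional probability $\lesssim1/n$. Any other hit either follows a read or is a landing.

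(d) We bound each conditional probability by $Q/n$ and apply (b) or Lemma~\ref{l:conc}. The uniformity of the exposed position handles an exposure paired with a pass or with a touch at an earlier step. Lemma~\ref{l:fresh}(b) handles a hit and a pass. For two hits more than $W$ steps apart, the difference is a sum over an interval that holds a face-down card, so Lemma~\ref{l:fresh}(a) applies. There remains an exposure at step $r$ and a hit at a step $r'\ge r$. Use the forecast made at time $r-2W$. The late value $\ta_r$ identifies the partner. If the partner has not moved since, this determines the exposed position, and the shift makes $\tj_{r'}$ uniform. If it has moved, the exposure is within $2W$ of the pointer, and we have already seen that this happens $Q$ times.
\end{proof}

Call a step $r$ {\it marked\/} if $j_r$ is within $10W$ of $j_{r'}$ for some $r'\in[r-5W,r)$. By (d), the number of marked steps up to time $t$ is at most $10R(t)+Q$.

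\section{Arithmetic coincidences}

\subsection{Relations and how they arise}

A {\it pattern\/} is a set $D\subset\Z_n$ with $1\le|D|\le W$ that is either {\it local}, meaning contained in $W$ consecutive positions, or {\it sparse}, meaning that its points are pairwise more than $10W$ apart. A nonempty subset of a pattern is a pattern. A {\it relation\/} is a triple $(D,I,\epsilon)$, where $D$ is a pattern, $I$ is an arc and $\epsilon\in\{0,1\}$. It {\it holds at $x$\/} if all cards on $x+D$ are face up and
\[
\epsilon x+\sum_{y\in x+D}S[y]\in I .
\]
There are $n^{O(W)}$ relations.

For $d\in D$, the {\it target\/} of $(x,d)$ is the arc in which $S[x+d]$ must lie for the relation to hold, given the other cards on $x+D$. It is empty if one of those cards is face down. It changes only when $x+D$ is touched. Therefore
\begin{equation}\label{epochs}
\mbox{the total number of periods of constancy, over all the targets of a relation, is }\lesssim n .
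\end{equation}

\begin{Lemma}\label{l:ksa}
W.o.p.\ every relation holds at $\lesssim1$ places at time $0$. The probability of a landing in the first $10W$ steps is $\lesssim1/n$.
\end{Lemma}
\begin{proof}
Consider the key schedule with all cards face up. Each index is uniform given the past, and w.o.p.\ each card is read at most $\log^2n$ times. If the relation holds at $x$ at the end, it held just after the last step that touched $x+D$. A step that passes a point of $x+D$ achieves this with probability $\lesssim1/n$. A step that hits $x+d$ from outside $x+D$ achieves it only if the value read lies in the target of $(x,d)$. This is the case for $Q$ steps in each period of constancy, and each of them hits $x+d$ with probability $1/n$. By (\ref{epochs}), the conditional probabilities sum to $Q$, and Lemma~\ref{l:conc} gives the first claim.

For one fixed set of at most $10W$ positions, the same computation shows that the sum of its values in $S_0$ equals a given residue with probability $\lesssim1/n$. Up to the first landing we have $j_r=S_0[1]+\dots+S_0[r]$. The second claim follows.
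\end{proof}

A {\it creation\/} is a pair $(s,x)$ such that step $s$ touches $x+D$ and the relation holds at $x$ afterwards. For local $D$, we do not count the steps that pass a point of $x+D$ other than its last. If the relation holds at $x$, then either it has held since time 0, or the last touch of $x+D$ was a creation, or the pointer is in the middle of $x+D$. The last case covers at most $W$ places at any time.

Consider the touches of $x+D$ during $(s-5W,s]$. The creation is a {\it deposit\/} if they are all passes. It is a {\it copy\/} if $|D|\ge2$ and they are all hits, lie in $[s-W,s]$, and cover $x+D$. Put $R^+(t)=R(t)+\frac1n\sum_{s\le t}R(s)$.

\begin{Lemma}\label{l:create}
W.o.p.\ the following hold for every relation, with $m=|D|$, and all $t\le\tau$.
\begin{itemize}
\item[(a)] The number of creations up to time $t$ is $\lesssim1+R(t)$.
\item[(b)] All but $Q$ of them are copies or deposits.
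\item[(c)] If $D$ is sparse, the relation holds at no more than $Q+CmR(t)$ places at time $t$.
\item[(d)] If $D$ is local, there are at most $Q+CmR^+(t)$ deposits up to time $t$.
\end{itemize}
\end{Lemma}
\begin{proof}
Discard the steps $s$ for which $(s-5W,s]$ contains a stray pair with difference in $D-D$. There are $Q$ of them, and each step makes at most $3m$ creations. For a remaining creation $(s,x)$, the touches of $x+D$ during $(s-5W,s]$ consist of a single exposure, or only of hits in $[s-W,s]$, or only of passes. We use the forecast made at time $s_0=s-3W$.

{\bf Case 1: an exposure.} The value revealed is the label of the card read, which is known at time $s-1$. It must lie in the target of $(x,d)$, and the exposure falls on $x+d$ with probability at most $1/N_{s-1}$. Each label is used once. By (\ref{epochs}), the conditional probabilities sum to $Q$.

{\bf Case 2: hits on just one position $x+d$.} We need $\tj_s=x+d$, and $\ta_s$ must lie in the target of $(x,d)$ at time $s_0$. These two events are independent up to a negligible error, and the first has probability $1/n$. If the card at position $s$ is face down at time $s_0$, the second has probability $\lesssim1/n$. If it is face up, the second occurs for $Q$ steps in each period of constancy, by Lemma~\ref{l:basic}(c). Again the conditional probabilities sum to $Q$.

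So Cases 1 and 2 give $Q$ creations.

{\bf Case 3: hits on at least two positions.} Two steps in $[s-W,s]$ then have indices differing by an element of $D-D$. So this case gives $\lesssim R(t)$ creations. We improve this below for those that are not copies.

{\bf Case 4: passes.} At most $m(10R(t)+Q)$ deposits involve a marked step, not counting repetitions of the same $x$ within $5W$ steps. There are no such repetitions: a sparse translate is passed at most once in that time, and for a local one only the last pass counts. Consider a deposit whose passes are all unmarked. Each position $y$ passed receives the card that was at $\tj_y$ at time $s_0$. That card was already face up then, since otherwise its exposure would have formed a discarded stray pair.

If $D$ is sparse, there is one pass. The card received must lie in an arc known at time $s_0$, which has probability $\lesssim1/n$. This gives $Q$ deposits.

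If $D$ is local, the positions $\tj_y$ form a translate of a sparse pattern with $m$ points. This pattern is determined by the late values, and the translation is uniform by Lemma~\ref{l:fresh}. So the conditional probability of the deposit is at most $\nu_m(s_0)/n$, up to a negligible error. Here $\nu_m(s_0)$ is the largest number of places at which a sparse relation with $m$ points holds at time $s_0$. Each step completes the passage of exactly one translate. By Lemma~\ref{l:basic}(b), the number of these deposits is at most
\begin{equation}\label{dep}
Q+\frac2n\sum_{s\le t}\nu_m(s).
\end{equation}

We have now proved (a) for sparse patterns, and then (\ref{dep}) gives it for local ones. By (C3), every relation holds at $\lesssim n^{1/10}$ places at all times before $\tau$.

Return to the creations in Case 3 that are not copies. Fix the late values and the point $d$ with $x+d=\tj_s$. These data determine the set $E\subset D$ of points hit and the values written there. A relation with pattern $D\setminus E$ must then hold at $x$ at time $s_0$. Since $x$ is uniform, this has probability $\lesssim n^{-9/10}$. Moreover $|E|\ge2$ requires the late values to forecast two indices differing by an element of $D-D$. By Lemma~\ref{l:basic}(b) and (C3), the conditional probabilities of that event sum to $\lesssim n^{1/10}$. Hence there are $Q$ such creations, which proves (b).

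For (c), classify the places by their last creation. Fix two points of $D$, with difference $d^*$. A copy at $x$ gives two hits, at most $W$ steps apart, with difference $\pm d^*$, and these hits and the sign determine $x$. So copies account for at most $2R(t)$ places. Deposits account for at most $10mR(t)+Q$, and everything else for $Q$. Finally, (c) and (\ref{dep}) give (d).
\end{proof}

\subsection{Coincidences multiply slowly}

\begin{Proposition}\label{p:R}
There is an absolute constant $K$ such that w.o.p.\ $R(t)\le Qe^{Kt/n}$ for all $t\le\tau$. Hence $R(\tau)\lesssim1$.
\end{Proposition}
\begin{proof}
Let $(r,r+m)$ be a pair counted by $R_I(t)$. By Lemma~\ref{l:fresh}(a), there are only $Q$ such pairs for which $(r,r+m]$ holds a face-down card at time $r$. For the others, apart from the discarded steps, the relation $(\{1,\dots,m\},I,0)$ holds at $r$ at time $r$. Consider its last creation. Each creation serves at most one pair, since the pointer then passes these positions. By Lemmas~\ref{l:ksa} and~\ref{l:create}(b), all but $Q$ pairs come from copies or deposits.

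{\bf Copies.} Charge a copy to the two hits on its endpoints. They form a pair $r_1<r_2$ counted by $R_{[-W,W]}$. This charging is injective, even when $m$ varies. At most $R(t-n/20)$ copies have $r_2\le t-n/20$. Each of the others is read by time $t$, so $j_{r_2}-r_2\in[0,n/20]$. In the forecast made at time $r_2-3W$, this last event has probability at most $1/19$ given the late values, and the late values determine $j_{r_2}-j_{r_1}$. Using both inequalities of Lemma~\ref{l:basic}(b), there are at most $\frac4{19}R(t)+Q$ such copies.

{\bf Deposits.} These were made by time $t-n$, and were not hit during the next $n-m$ steps. We show that this is unlikely when $m$ is large. Fix $m$, and group the deposits according to the quarter of a pass in which they were made. Follow one group for $n/2$ steps from the end of its quarter. Let $Y_s$ be the number of its intervals that have not been hit in this period up to time $s$.

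Use the forecast made at time $s-2W$. Let $G$ be the number of intervals counted by $Y_{s-2W}$ that contain $\tj_s$, but put $G=0$ if $\tj_s$ is within $W$ of some $\tj_r$ with $s-W\le r<s$. The latter event depends only on the late values. By (C3) and Lemma~\ref{l:basic}(b), it has conditional probability at most $1/3$ for all but $Qn^{1/10}$ steps $s$. For those steps $G$ has conditional mean at least $mY_{s-2W}/(2n)$, up to a negligible error. Apart from $Q$ steps that involve stray pairs, we have $G\le Y_{s-1}-Y_s$. Lemma~\ref{l:basic}(b) now shows that over any $8n/m$ steps
\[
Y_{\rm start}-Y_{\rm end}\ge Y_{\rm end}-Q .
\]
Thus the group shrinks by a factor $2^{-\lfloor m/16\rfloor}$, up to an additive $Q$. By Lemma~\ref{l:create}(d), deposits contribute at most
\[
Q+\sum_{m\le W}2^{-\lfloor m/16\rfloor}\,Cm\,R^+(t-n/2)\le Q+CR^+(t-n/2).
\]

Taking the maximum over $I$, we obtain
\[
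\tfrac34R(t)\le Q+R(t-n/20)+CR^+(t-n/2).
\]
Choose $K\ge3$ with $e^{-K/20}+2Ce^{-K/2}\le1/2$. Induction on $t$ gives $R(t)\le4Qe^{Kt/n}$.
\end{proof}

\begin{Corollary}\label{c:window}
W.o.p., for each $e\in\Z_n$ and $\epsilon\in\{0,1\}$, there are $\lesssim1$ times $s<\tau$ with the following property. The window contains a nonempty set $E$ of positions holding face-up cards, which is an interval or an interval with one point removed, and $\epsilon s+\sum_{y\in E}S_s[y]=e$.
\end{Corollary}
\begin{proof}
By (C2), such a set is a local pattern. So one of $Q$ fixed relations holds in the window. These relations have $Q$ creations and initial places in all, and each serves at most $10W$ times $s$.
\end{proof}

\subsection{The steps after a landing}

Forecasts fail just after a landing, and we need to know that these steps do not favor particular positions. Let ${\cal L}(s,\X)$ be the event that the first landing after time $s$ occurs in $(s+W,s+2W]$, and is followed within $2W$ steps by another landing or by a hit on $\X$.

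\begin{Lemma}\label{l:land}
Let $\X_s$ be a fixed set of at most $W$ positions, or the set of positions of the small cards at time $s$. W.o.p.\ $\sum_{s<\tau}\P({\cal L}(s,\X_s)\mid\F_s)\lesssim1/n$.
\end{Lemma}
\begin{proof}
Let $r_1$ be the landing, and let $r$ be the first later step that is a landing or hits $\X_s$. The values read during $(r_1,r]$ agree with the forecast, except that if $j_{r_1}\in(r_1,r]$, then $\ta_{r_1}$ is read again at that position. So $j_r-j_{r_1}=\sum_{y\in E}\ta_y$, where $E=(r_1,r]$ or $E=[r_1,r]\setminus\{j_{r_1}\}$. This sum of late values must be within $O(W)$ of $0$ or of $\X_s-s$.

Given the late values, the landing has probability $\lesssim1/n$. If $E$ holds a face-down card, the condition on the sum has probability $\lesssim1/n$. If not, it can be met at only $Q$ times $s$, by Corollary~\ref{c:window}. Here we use that $\bigcup_s\X_s$ has $Q$ elements, by Lemma~\ref{l:basic}(c).
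\end{proof}

By Lemmas~\ref{l:ksa} and~\ref{l:land}, condition (C4) fails at time $\tau$ with probability $\lesssim1/n$. By Proposition~\ref{p:R}, condition (C3) fails with negligible probability. We assume from now on that both still hold at time $\tau$.

\section{The supply of face-down cards}

\subsection{Their number and their distribution}

For $\iota=1,2$, let $\kappa^\iota_t$ be the product of $1-1/N_{s-1}$ over the steps $s\le t$ that read a face-down card of type $3-\iota$. Then $\kappa_t^1\kappa_t^2=N_t/N_0$. Define the {\it weight\/}
\[
\chi_t(y)=\frac{n}{2N_0}\cdot\frac{(1-1/n)^{-t}}{\kappa^\iota_t}
\]
if position $y$ holds a face-down card of type $\iota$ at time $t$, and $\chi_t(y)=0$ otherwise. Up to time $\tau$ we have $\chi_t\le\theta^{-3}$, so a product of $p$ weights is at most $W$. For a pattern $D$ with $|D|\le p$, and for a class ${\cal C}$, put
\[
Z_D(t)=\sum_x\prod_{y\in x+D}(\chi_t(y)-1),\qquad
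\Phi_{\cal C}(t)=\sum_{y}\chi_t(y)\,\frac{(y-t-1)\bmod n}{n},
\]
where the second sum is over the positions of the face-down cards of class ${\cal C}$.

\begin{Lemma}\label{l:flat}
W.o.p., for all $t\le\tau$ and all $D$ and ${\cal C}$, we have $|Z_D(t)|\lesssim n^{1/2}$ and $|\Phi_{\cal C}(t)-\Phi_{\cal C}(0)|\lesssim n^{1/2}$.
\end{Lemma}
\begin{proof}
Fix $D$ and $t$. Let $\Pi_x(s)=\prod_{y\in x+D}(\chi_s(y)-1)$. Let $s(x)$ be the last step up to $t$ that passes a point of $x+D$, or 0 if there is none. We first show that
\begin{equation}\label{mart}
\Bigl|\sum_x\bigl(\Pi_x(t)-\Pi_x(s(x))\bigr)\Bigr|\lesssim n^{1/2}.
\end{equation}
Step $s$ contributes the change in the sum of $\Pi_x$ over the $x$ with $s(x)<s$. None of these translates contains the pointer.

Suppose that the first phase turns up a pair. Each face-down card of the type opposite to the card read loses its weight with probability $1/N_{s-1}$, and otherwise has its weight divided by $1-1/N_{s-1}$. The first order terms cancel. So the change has size $\lesssim1$ and conditional mean of size $\lesssim1/n$, and Azuma's inequality applies.

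The second phase sets the weight at $j_s$ to zero and divides the weights by $1-1/n$. Up to $Q/n$, the change is $\psi_s(j_s)-\frac1n\sum_y\psi_s(y)$, where
\[
\psi_s(y)=-\sum_{x:\ s(x)<s,\ y\in x+D}\chi(y)\prod_{y'\in(x+D)\setminus\{y\}}(\chi(y')-1)
\]
is computed from the current weights. Replace these by the weights at time $s-2W$. The average of $\psi_s$ changes by $\lesssim1/n$. So does $\psi_s(j_s)$, unless some other touch since that time differs from $j_s$ by an element of $D-D$. This happens at $Q$ steps, by Lemma~\ref{l:basic}(d) and Proposition~\ref{p:R}. After the replacement, the term evaluated at $\tj_s$ has negligible conditional mean. Lemma~\ref{l:basic}(b) gives (\ref{mart}).

The same argument proves the claim about $\Phi_{\cal C}$. Indeed, let $u=(y-t-1)\bmod n$ for a face-down card. The card read has $u=0$. For any other card, $u$ becomes $n-1$ if the card is hit and $u-1$ if not. For a uniform index the new mean is exactly $(1-1/n)u$, which the weight compensates.

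It remains to bound $\sum_x\Pi_x(s(x))$. The $x$ with $s(x)=0$ form at most $p$ intervals. At time 0, the face-down set differs in $Q$ places from the union of uniform subsets of the two halves with equal sizes. So these $x$ contribute $\lesssim n^{1/2}$ by Azuma's inequality.

For the other $x$, use the forecast made at time $s_0=s(x)-3W$. Discard the $Q$ translates that involve a marked step or a stray pair, or that the pointer has not finished passing. Up to $Q/n$, each position $y$ just passed has weight $\chi_{s_0}(\tj_y)$, and the other positions have their weights from time $s_0$. We apply Lemma~\ref{l:basic}(b) in three cases.

If $D=\{0\}$, the conditional mean of the term is $Z_{\{0\}}(s_0)/n$. So $z(t)=\max_{s\le t}|Z_{\{0\}}(s)|$ satisfies
\[
z(t)\le\tfrac12z(t)+\tfrac12z(t-n/2)+Qn^{1/2},
\]
and hence $z(t)\lesssim n^{1/2}$. If $D$ is sparse, the conditional mean is $Z_{\{0\}}(s_0)/n$ times a factor of size $\lesssim1$. If $D$ is local, we keep the term only when the positions $\tj_y$ form a sparse pattern $D'$. Given the late values, its mean is then $Z_{D'}(s_0)/n$. Each case thus follows from the previous one.
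\end{proof}

We can now deal with (C1). By Lemma~\ref{l:start}, $\Phi_{\cal C}(0)\ge n/C$. So a class of type $\iota$ has at least $ne^{-t/n}\kappa^\iota_t/C$ face-down cards at time $t$. It has at most $N_0\kappa_t^1\kappa_t^2$, so $\kappa_t^{3-\iota}\ge e^{-t/n}/C$. This holds for both types. Hence every class has at least $ne^{-2t/n}/C^2>\theta n$ face-down cards, and w.o.p.\ (C1) does not fail.

\begin{Corollary}\label{c:many}
W.o.p.\ the following holds for all $t\le\tau$ and all patterns $D$ with $|D|\ge W^{1/9}$. The fraction of $x$ for which $x+D$ holds fewer than $W^{1/10}$ face-down cards is $\lesssim n^{-1/2}$.
\end{Corollary}
\begin{proof}
Choose $x$ uniformly. Given $x$, let $\xi_d$, for $d\in D$, be independent Bernoulli variables with means $\theta^3\chi_t(x+d)$. Then $\sum\xi_d$ is at most the number of face-down cards on $x+D$. By Lemma~\ref{l:flat}, every product of at most $p$ distinct $\xi_d$ has the same mean as for independent Bernoulli$(\theta^3)$ variables, up to $Qn^{-1/2}$. Put $\mu=\theta^3|D|\ge2W^{1/10}$. Expanding the $p$th central moment gives
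\[
\E\Bigl(\sum\xi_d-\mu\Bigr)^p\le O_p(\mu^{p/2})+|D|^p\,Qn^{-1/2}.
\]
Divide by $(\mu/2)^p$, and use $\theta^{-3p}\le W$ and $W^{-p/20}\le1/n$.
\end{proof}

\subsection{The small cards stay apart}

A {\it burst\/} is a stretch of steps that begins with the reading of a face-down card and ends just before the next such reading. Suppose that one begins at step $\sigma$. Its {\it plan\/} is the sequence of indices that the forecast at time $\sigma-1$ gives before the next face-down position. Given $\F_{\sigma-1}$, the plan is a known sequence translated by $j_\sigma$, and $j_\sigma$ takes each value with probability at most $1/N_{\sigma-1}$.

We say that the burst {\it deviates\/} if its plan contains a landing, or if the next face-down card is the partner of the card read. This has conditional probability $\lesssim1/n$. Otherwise the burst follows its plan. In either case it has at most $w(\sigma-1)$ steps, by (C2) and (C4).

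\begin{Lemma}\label{l:small}
Condition (C5) fails at time $\tau$ with probability $\lesssim\Delta^2/n$.
\end{Lemma}
\begin{proof}
Let $\X$ be the set of positions of ${\cal T}$ when a burst begins. Call the burst {\it close\/} if $\sigma\le10W$, or the pointer is within $2\Delta$ of $\X$, or a card of ${\cal T}$ has moved in the last $5W$ steps. By Lemma~\ref{l:basic}(c), there are $\lesssim\Delta$ close bursts. So, except with probability $Q\Delta^2/n$, none of them deviates or hits a position within $\Delta$ of $\X$. A close burst then moves at most one card of ${\cal T}$, by reading it. That card is thrown more than $\Delta$ away from the others. It may be hit again in the same burst, and then it returns to within $W$ of where it started.

A burst that is not close can move a card of ${\cal T}$ only to the pointer, which is more than $\Delta$ away from $\X$. We claim that, except with probability $Q/n$, no such burst hits two points of $\X$. Suppose that it does so at steps $r<s$. A landing in $(s-2W,s)$ is covered by Lemma~\ref{l:land}. Otherwise the forecast made at time $s-2W$ is correct. It has $\tj_s\in\X$, which has probability $\lesssim1/n$ given the late values. Also the late values on $(r,s]$ sum to an element of $\X-\X$. This has probability $\lesssim1/n$ if one of them is face down, and is otherwise possible for only $Q$ values of $s$, by Corollary~\ref{c:window}. The claim follows.

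Thus a burst that moves a card of ${\cal T}$ either leaves it more than $\Delta$ from the others, or reads it and displaces it by at most $W$. Each card is read $Q$ times, so all distances stay above $\Delta-Q>W$.
\end{proof}

The purpose of (C5) is to prevent a burst from filling an interval.

\begin{Lemma}\label{l:fill}
Let a burst begin at step $\sigma\le\tau$, and let $X$ be an interval of length $w$, where $w(\sigma-1)\le w\le W$. Then the plan visits $X$ at most $0.9w$ times.
\end{Lemma}
\begin{proof}
The plan has at most $w$ terms. Its increments are distinct, and by (C5) at most $2h+1$ of them lie in $\{0,\dots,W\}$. Suppose that it visits $X$ more than $0.9w$ times. Split these visits into maximal runs of consecutive terms that decrease within $X$. A run ends when the plan leaves $X$, takes an increment in $\{0,\dots,W\}$, or stops. So there are at most $0.11w$ runs. They contain at least $0.79w$ distinct negative increments, of total size at least $0.3w^2$. But each run descends by less than $w$, a contradiction.
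\end{proof}

\subsection{No long gaps}

Call a burst {\it heavy\/} for an interval $X$ if it hits $X$ at least four times.

\begin{Lemma}\label{l:damage}
Except with probability $Qn^{-1/2}$, the following hold for every $t\le\tau$ and every interval $X$ of length $w(t)$.
\begin{itemize}
\item[(a)] A burst that begins by time $t$ and is heavy for $X$ does not deviate. During it and at its end, $X$ holds at least $W^{1/10}-1$ face-down cards.
\item[(b)] Among the bursts that begin in any $2W$ consecutive steps, at most three hit $X$.
\item[(c)] At most $\log^3n$ landings are followed within $2W$ steps by a hit on $X$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Call a burst {\it irregular\/} if the window at time $\sigma-1$ contains an interval of face-up cards with sum in $[-W,W]$. Consider any burst. After its first step, every card that it reads was face up and in place at time $\sigma-1$, with at most two exceptions. These are the partner turned up at step $\sigma$, and a card thrown by a landing. If the burst is not irregular, one of these exceptions must be read between any two hits on $X$, so the burst is not heavy.

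By Corollary~\ref{c:window} there are $Q$ irregular bursts. Condition on the past of one of them. It deviates with probability $\lesssim1/n$. There are $Q$ choices for the length of $X$ and for its location relative to $j_\sigma$ such that the plan meets $X$. For each choice, the part of $X$ missed by the plan is $j_\sigma+D$ for a fixed local pattern $D$. By Lemma~\ref{l:fill}, $|D|\ge|X|/10$. By Corollary~\ref{c:many}, this part holds $W^{1/10}$ face-down cards, except with probability $Qn^{-1/2}$. The burst exposes at most one of them.

(b) Given its past, a burst hits $X$ with probability $\lesssim1/n$. A union bound over $X$, the starting time and four bursts gives $Qn^{-2}$.

(c) Apply Lemma~\ref{l:conc}, with $\ell=4$ and $z=\log^2n$, to the events ${\cal L}(s,X)$ with $s$ a multiple of $W$. Use Lemma~\ref{l:land} and (C4).
\end{proof}

\begin{Lemma}\label{l:gap}
Condition (C2) fails at time $\tau$ with probability $\lesssim n^{-1/2}$.
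\end{Lemma}
\begin{proof}
Assume the conclusions of Lemma~\ref{l:damage}. Let $t\le\tau$, and let $X\subset(t,t+10W]$ be an interval of length $w(t)$. We show that $X$ receives many face-down cards, and that enough of them survive until time $t$.

{\bf Supply.} The pointer would last have passed $y\in X$ at step $y-n$. For one of the two halves of $X$, these steps are either all nonpositive or all positive. In the first case, that half holds at least $W^{1/10}$ face-down cards at time 0, by Lemma~\ref{l:start}.

In the second case, split the passage of that half into ten pieces of $2w'$ steps, where $w'=w(t)/40$. At the start $s$ of each piece we have $w(s)\le w'$. By Lemma~\ref{l:fresh}(b), the index $J=\tj_{s+w'}$ is uniform and independent of the values in the second half of the piece. The increments there are distinct, so the forecast visits at least $W^{1/4}/2$ distinct positions. Among them, either $W^{1/9}$ are pairwise more than $10W$ apart, or $W^{1/9}$ lie in an interval of length $W$. So they contain $J+D$, where $D$ is a pattern with $W^{1/9}$ points that is independent of $J$.

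By Corollary~\ref{c:many}, the set $J+D$ holds $W^{1/10}$ face-down cards at time $s$, except with probability $Qn^{-1/2}$. The partner of a given card in the piece lies in $J+D$ with probability $\lesssim1/n$. This follows from Lemma~\ref{l:fresh}(b), with that card removed from $Y$ if necessary. Outside these events, and if the piece contains no landing, all these cards are moved into the piece and are still face down at its end. By (C4), at most one piece contains a landing. So the probability that no piece succeeds is $\lesssim n^{-9/2}$, which allows a union bound over $t$ and $X$.

{\bf Survival.} If a burst that is heavy for $X$ is in progress at time $t$, we are done by Lemma~\ref{l:damage}(a). Otherwise let $s_1$ be the end of a successful piece (or 0 in the first case), or the end of the last heavy burst if that is later. A heavy burst has no landing, so it occurs while the pointer is far from $X$. Let $X'$ consist of the positions of $X$ that are not passed during $(s_1,t]$. Let $Y_s$ be the number of face-down cards on $X'$. Then $Y_s$ is nonincreasing on $[s_1,t]$, and $Y_{s_1}\ge W^{1/10}-1$.

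Let $H(s,s')$ be the sum over $r\in(s,s']$ of $1/n$, plus $1/N_{r-1}$ if step $r$ reads a face-down card. We claim that w.o.p., for all $s_1\le s<s'\le t$,
\begin{equation}\label{surv}
Y_s-Y_{s'}\le4H(s,s')\,Y_s+2h .
\end{equation}
An exposure at step $r$ lowers $Y$ with conditional probability at most $Y_s/N_{r-1}$, so Lemma~\ref{l:conc} applies to these losses. Now consider the hits. At most $h$ occur before the first burst. After that, by Lemma~\ref{l:damage}(a,b), any block of $W$ steps after $s_1$ has at most nine hits on $X$. By Lemma~\ref{l:damage}(c), the steps within $2W$ after a landing contribute $O(\log^3n)$ hits. Any other step $r>s+2W$ hits a face-down card on $X'$ with probability at most $2Y_s/n$, given $\F_{r-2W}$. Apply Lemma~\ref{l:conc} to the numbers of such hits in successive blocks, truncated at nine, with $\ell=3$ and $z=\log^2n$. This proves (\ref{surv}).

Since $N_r$ decreases from at most $n$ to at least $\theta n$, we have $H(s_1,t)\le2+\log(1/\theta)$. Split $(s_1,t]$ into at most $17(2+\log(1/\theta))$ periods with $H\le1/16$. By (\ref{surv}), $Y$ at most halves in each period, as long as $Y\ge8h$. Hence $Y_t\ge\theta^{13}W^{1/10}\ge8h$.
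\end{proof}

We have bounded the probability of failure of each of (C1)--(C5), and of Lemma~\ref{l:start}, by $Qn^{-1/2}$. This proves Proposition~\ref{p:main}.

\section{Comparison with the shuffle}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\K$, and let $O_s$ record the positions of its cards after step $s$. Their trajectory during the key schedule has the same law in both processes, and is $\F_0$-measurable. Modify RC4 by using a fresh uniform index at every step $s$ with $s-2W\ge\tau$. By Proposition~\ref{p:main}, this changes the law of the trajectory by at most $n^{-2/5}$.

The distance between the modified process and the model is at most $\sum_s\delta_s$. Here $\delta_s$ is the expected total variation distance between the conditional law of $O_s$ given the earlier trajectory and the transition law of the model. By convexity, $\delta_s$ can only increase if we also condition on $\F_{s_0}$, where $s_0=s-2W$. The event $s_0\ge\tau$ then contributes nothing. For $s\le10W$, we bound $\delta_s$ by $k/n$ plus the probability that step $s$ reads or hits a card of $\K$. The average of this over $\K$ is at most $3k/n$.

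Let $s>10W$ and $s_0<\tau$, and write $\P_0$ for probability given $\F_{s_0}$. Let $\X$ be the set of positions of $\K$ at time $s_0$. Let ${\cal A}$ be the event that a card of $\K$ moves during $(s_0,s)$. Let ${\cal E}_s$ be the event that both of the following hold:
\begin{itemize}
\item ${\cal A}$ occurs, or there is a landing in $(s_0,s)$;
\item one of the positions $s,j_s,\tj_s$ holds a card of $\K$ at time $s_0$ or at time $s-1$.
\end{itemize}
Off ${\cal A}$, the outcome $O_s$ is a fixed function of $j_s$. It equals $O_{s-1}$ unless $j_s\in M$, where $M=\Z_n$ if $s\in\X$ and $M=\X$ otherwise. The forecast $\tj_s$ is uniform, and equals $j_s$ in the absence of a landing. Therefore, up to a negligible error,
\[
\sum_{y\in M}\Bigl|\P_0(j_s=y,\ {\cal A}^c)-\frac1n\P_0({\cal A}^c)\Bigr|
\le C\,\P_0({\cal E}_s)+\frac kn\P_0({\cal A}).
\]
On ${\cal A}$, we bound the distance by the probability that step $s$ reads or hits a card of $\K$, plus $k/n$. This gives the same bound. So, up to a negligible error,
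\[
\delta_s\le C\,\P({\cal E}_s,\ s_0<\tau)+\frac{2k}n\P({\cal A},\ s_0<\tau).
\]

Let $b(s)$ be the number of landings and marked steps of RC4 up to time $s$. It does not depend on $\K$, and w.o.p.\ $b(\tau)\lesssim1$. So we may replace the condition $s_0<\tau$ by $b(s_0)\le n^{1/10}$ in this bound. Now fix the key, and let $\K$ be uniformly random. The event ${\cal A}$ has probability $\lesssim1/n$. If $(s_0,s]$ contains no landing or marked step, then the cards handled at step $s$ have not moved since time $s_0$. In that case ${\cal E}_s$ requires two distinct cards of $\K$ among $O(W)$ given cards, which has probability $\lesssim n^{-2}$. There are $\lesssim n^{1/10}$ other steps $s$ with $b(s_0)\le n^{1/10}$, and for each of them ${\cal E}_s$ has probability $\lesssim1/n$. Hence the average of $\sum_s\delta_s$ is $\lesssim n^{-9/10}$. The average of $d(\K)$ is at most $n^{-2/5}+Qn^{-9/10}\le n^{-1/3}$.
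\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
Let $\Psi=\frac1n\sum_v\phi(v,S_t^{-1}[v])$, and let $m$ be its mean in the model. In the model, one step changes the conditional expectation of $\phi(v,S_t^{-1}[v])$ by $O(1)$ for the two cards handled, and by $O(1/n)$ for every other card. So $\Psi$ has variance $O((n+t)/n^2)$. The quantity $|\Psi-m|^2$ is an average of bounded functions of the positions of two cards. By Theorem~\ref{th:main} with $k=2$, we get $\E|\Psi-m|^2=O(n^{-1/3})$ under RC4. Chebyshev's inequality gives the first claim.

The pointer skips position 0 between the key schedule and step 1. Inserting a step of the model there would move two cards. By the eigenfunction property, this changes the mean of $F_t(S_t)$ by $O(1/n)$. With that step inserted, the mean is exactly $\lambda^{n+t+1}$. Finally, $|\lambda|^{n+t+1}\ge n^{-1/10}$ because $c<1/40$, while $\P(|F_t|>n^{-1/4})\le n^{1/2}/(n-1)$ for a uniform permutation.
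\end{proof}

\section{Concluding remarks and further problems}
\begin{enumerate}
\item The mean of the test function falls to the level $n^{-1/2}$ of its fluctuations at time $n\log n/(2+2\,{\rm Re}\,\zeta)\approx0.162\,n\log n$. Does the test work for RC4 exactly until then? The decay rate $e^{-2t/n}$ suggests that face-down cards last until about $\frac12n\log n$, but our estimates lose too many powers of $W$ to reach either time.

\item RC4 is normally used with a key much shorter than $n$, repeated periodically. Does Theorem~\ref{th:main} hold for keys of length $n/16$, or of length $n^\epsilon$? In the second case we see no way to keep part of the key unused.

\item Is there a similar theorem for the output? The output depends on the value of the card hit, so an observer learns something about the face-down cards without their being read.

\item Does $d(\K)$ tend to zero for every set $\K$, and how large can $k$ be? We used the average over $\K$ to exclude the possibility that particular cards take part in unusually many coincidences.
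\end{enumerate}

\end{document}
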